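\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\vep}{\varepsilon}
\newcommand{\pc}{\preccurlyeq}
\newcommand{\ee}{\mathbf e}
\newcommand{\nn}{\mathbf n}
\newcommand{\dd}{\mathbf d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\EE}{\mathbb E}
\newcommand{\sA}{\mathsf A}
\newcommand{\sT}{\mathsf T}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\stsum}{\mathop{{\sum}^{*}}}
\newcommand{\head}[1]{\par\medskip\textbf{#1}\ }
\newcommand{\pf}{\par\smallskip\emph{Proof.}\ }
\begin{document}

\begin{center}
\textbf{On Karatsuba's Divisor Sum with a Large Shift}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\textbf{Abstract.} We obtain an asymptotic formula for $\sum_{n\le x}\tau(n)/\tau(n+a)$ that saves a power of $x$ uniformly for $1\le a\le x^{10/9-\vep}$. We also find the exact exponent of the remainder in mean square over $a\le x$.

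\subsection*{1. Introduction}

Let $\tau(n)$ be the divisor function and put
\[
S_a(x)=\sum_{n\le x}\frac{\tau(n)}{\tau(n+a)}.
\]
Answering a question of Karatsuba, Korolev \cite{Ko} proved that for fixed $a\ge1$
\begin{equation}\label{kor}
S_a(x)=K(a)x\sqrt{\ln x}+O(x\ln\ln x),
\end{equation}
where $K(a)$ is an explicit Euler product. A theorem of Drappeau and Topacogullari \cite[Theorem 1.2]{DT} (see also \cite{FT}) refines the main term and gives the remainder $O(x(\ln x)^{-N})$, for every $N$ and $a\le x^{\delta}$. Here $\delta>0$ is small and unspecified. They note that the Generalized Riemann Hypothesis (GRH) gives $O(x^{1-\delta})$. The zero-free half-plane recently established by OpenAI \cite{OA} can replace GRH in that remark. For primes in place of $1/\tau$, Assing, Blomer and Li \cite{ABL} reached shifts of size $x$, with remainders of the same two kinds.

We obtain an explicit saving and allow $a$ to exceed $x$ by a power of $x$. In that range $n+a$ runs over a short interval. To write the main term, let $c_r(n)$ be Ramanujan's sum and define $G_r$ and $\rho_r$ by
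\[
\sum_{n\ge1}\frac{c_r(n)}{\tau(n)n^s}=\sqrt{\zeta(s)}\,G_r(s),\qquad
\rho_r(t)=\frac1\pi\int_{1/2}^1|\zeta(\sigma)|^{1/2}G_r(\sigma)t^{\sigma-1}d\sigma .
\]
The function $G_r$ is regular for $\operatorname{Re}s>\frac12$. With $\gamma$ denoting Euler's constant, put
\[
M_a(x)=\sum_{r\ge1}\frac{c_r(a)}{r\varphi(r)}\int_0^x\Bigl(\ln\frac t{r^2}+2\gamma\Bigr)\rho_r(t+a)\,dt,\qquad E_a(x)=S_a(x)-M_a(x).
\]

\head{Theorem 1.} \emph{Let $x\ge2$, let $a\ge1$ be an integer and $X=x+a$. For every $\vep>0$,}
\[
E_a(x)\ll_\vep x^{1/2}X^{\vep}\bigl(X^{7/16}+X^{3/10}a^{3/20}\bigr).
\]

Thus the remainder is $O(x^{15/16+\vep})$ for $a\le x^{11/12}$, $O(x^{19/20+\vep})$ for $a\le x$, and $O(x^{1/2}a^{9/20+\vep})$ for $a\ge x$.

\head{Corollary.} \emph{There is an absolute constant $C$ such that, as $x\to\infty$, uniformly for $1\le a\le x^{10/9-\vep}$,}
\[
S_a(x)=K(a)\frac{x\ln x}{\sqrt{\ln(x+a)}}+O_\vep\Bigl(\frac{x(\ln\ln x)^C}{\sqrt{\ln x}}\Bigr).
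\]

One expects $E_a(x)\ll x^{1/2+\vep}$ for every $a\le x$. We cannot prove this, but we can determine the true exponent on average. Let $\Theta$ be the supremum of the real parts of the zeros of odd order of all primitive Dirichlet $L$-functions, $\zeta(s)$ included. Then $\frac12\le\Theta\le\frac78$, by Lemma 6 below and the simplicity of the first zero of $\zeta(s)$.

\head{Theorem 2.} \emph{We have}
\[
\limsup_{x\to\infty}\frac1{2\ln x}\ln\Bigl(\frac1x\sum_{a\le x}E_a(x)^2\Bigr)=\Theta .
\]

So square-root cancellation holds in mean square if and only if all non-trivial zeros of odd order lie on the critical line.

The preprint \cite{OA} is used only through the inequality $\Theta\le\frac78$. Lemmas 7--13 do not depend on it. Our division into three kinds of multilinear sums follows the work of Topacogullari \cite{To} and Lau \cite{La} on $\sum\tau_k(n)\tau(n+h)$, which builds on an idea of Bykovski\u\i\ and Vinogradov. In \cite{La} the exponent $15/16$ arises for smoothed sums under the Ramanujan--Petersson conjecture. We replace that conjecture by Weil's bound, as in \cite{Pi,To,ABL}, combined with a regrouping of products of four automorphic functions. The regrouping comes from Venkatesh \cite{Ve} and Michel and Venkatesh \cite{MV}; compare \cite{BK}. Averaging along a horocycle is also taken from \cite{Ve}. Poincar\'e series on $\SL(\mathbb R)$ were applied to divisor sums in \cite{GM}.

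\smallskip
We use this notation:

$f(n)=1/\tau(n)$ and $\ee(z)=\exp(2\pi iz)$; a complex variable is written $s=\sigma+it$;

$\sum^*$ runs over reduced residues or primitive characters;

$A\pc B$ means that $|A|\ll_\vep X^\vep B$ for every $\vep>0$;

$C$ is an absolute constant, not always the same.

In Lemmas 4--13, $X$ is large, and all levels, moduli and frequencies are at most $X^{C}$. We often use $|c_r(n)|\le(r,n)$ and $\sum_{r\le R}(r,n)\le\tau(n)R$.

\subsection*{2. Auxiliary assertions}

\head{Lemma 1} (Weil). \emph{Kloosterman sums satisfy $|S(m,n;c)|\le\tau(c)(m,n,c)^{1/2}c^{1/2}$.}

See \cite[Chapter 11]{IK}.

\head{Lemma 2.} \emph{For $K,N,T\ge1$, arbitrary complex coefficients and fixed $\frac12\le\sigma<1$,}
\begin{gather*}
\sum_{n\le N}\Bigl|\sum_{r\le K}\stsum_{b\bmod r}z_{r,b}\,\ee(bn/r)\Bigr|^2\ll(K^2+N)\sum|z_{r,b}|^2,\\
\sum_{k\le K}\stsum_{\chi\bmod k}\int_{-T}^T\Bigl|\sum_{n\le N}z_n\chi(n)n^{it}\Bigr|^2dt\ll(K^2T+N)\sum|z_n|^2,\\
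\stsum_{\chi\bmod k}\int_{-T}^T|L(\sigma+it,\chi)|^4dt\ll(kT)^{1+\vep}.
\end{gather*}

These are the large sieve \cite[Chapter 7]{IK}, its hybrid form \cite{Ga}, and the fourth moment estimate \cite[Chapter 10]{Mo}, extended to $\sigma>\frac12$ by convexity.

\head{Lemma 3.} \emph{Let $\chi$ modulo $r=kl$ be induced by the primitive character $\chi^*$ modulo $k$, and let $\mathfrak g(n,\chi)=\sum_{b\bmod r}\chi(b)\ee(bn/r)$. Then}
\[
\mathfrak g(n,\chi)=\mathfrak g(1,\chi^*)\sum_{e\mid(n,l)}e\,\mu(l/e)\chi^*(l/e)\overline{\chi^*}(n/e),\qquad|\mathfrak g(1,\chi^*)|=\sqrt k .
\]

This follows from the primitive case on detecting $(b,l)=1$ by the M\"obius function.

\smallskip
Put $\nn(\xi)=\left(\begin{smallmatrix}1&\xi\\0&1\end{smallmatrix}\right)$, $\dd(y)=\operatorname{diag}(y^{1/2},y^{-1/2})$ and $\mathbf w_c=\left(\begin{smallmatrix}0&-1/c\\c&0\end{smallmatrix}\right)$. Let $\partial_0,\partial_+,\partial_-$ be the derivatives of right translation on $\SL(\mathbb R)$ in the directions $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$, $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, $\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$.

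For $k\mid q$, let $\Gamma(q,k)$ consist of the matrices in $\Gamma_0(q)$ with diagonal entries $\equiv1\pmod k$. Let $\cA(q,k)$ be the space of even smooth functions on $\Gamma(q,k)\backslash\SL(\mathbb R)$ that are bounded together with all their derivatives. The mean $\EE\Phi$, the product $\langle\Phi,\Psi\rangle=\EE(\Phi\overline\Psi)$ and the norm $\|\Phi\|$ refer to the invariant probability measure. They do not depend on the level chosen. They are preserved by right translations, and by left translations by rational matrices of positive determinant, scaled to determinant $1$. We write
\[
\Phi^\circ=\Phi-\EE\Phi,\qquad\Phi^{[m]}(g)=\Phi(\dd(m)g),\qquad\Phi^{(s)}(g)=\Phi(g\nn(s)),
\]
\[
W_\Phi(h,y)=\int_0^1\Phi(\nn(\xi)\dd(y))\ee(-h\xi)\,d\xi .
\]
Note that $\Phi^{[m]}\in\cA(mq,k)$. For $(m,q)=1$ we use three operators on $\cA(q,k)$, all commuting with right translations. The diamond operator $\Diamond_m$ is left translation by an element of $\Gamma_0(q)$ with lower right entry $\equiv m\pmod k$. The function $\sA_m\Phi$ is the orthogonal projection of $\Phi^{[m]}$ to $\cA(q,k)$; for $q=1$ the operator $\sA_m$ is self-adjoint. The Hecke operator is
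\[
\sT_m\Phi(g)=m^{-1/2}\sum_{m_1m_2=m}\ \sum_{b\bmod m_2}(\Diamond_{m_1}\Phi)\bigl(\nn(b/m_2)\dd(m_1/m_2)g\bigr).
\]

\head{Lemma 4.} \emph{Let $\Phi,\Psi\in\cA(q,k)$, let $(\ell,q)=1$, and let $m,n,q$ be pairwise coprime. Then}
\begin{gather}
W_\Phi(h\ell,y)=\sum_{e\mid(h,\ell)}\frac{\mu(e)}{\sqrt{e\ell}}\,W_{\Diamond_e\sT_{\ell/e}\Phi}(h/e,e\ell y),\label{H1}\\
\|\sT_\ell\Phi\|^2\pc\sum_{j\mid\ell}j\,\bigl|\langle(\Diamond_j\Phi)^{[j^2]},\Phi\rangle\bigr|,\label{H2}\\
\langle\Phi^{[m]},\Psi^{[n]}\rangle=\EE\Phi\,\overline{\EE\Psi}+\langle\sA_m\Phi^\circ,\sA_n\Psi^\circ\rangle.\label{H3}
\end{gather}

Formula \eqref{H1} inverts the action of $\sT_\ell$ on Fourier coefficients. For \eqref{H2}, combine the standard relations $\sT_\ell^*=\Diamond_\ell^{-1}\sT_\ell$ and $\sT_\ell^2=\sum_{e\mid\ell}\Diamond_e\sT_{\ell^2/e^2}$ with the double coset decomposition
\begin{equation}\label{coset}
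\sT_m=m^{-1/2}\sum_{e^2\mid m}[\SL(\mathbb Z):\Gamma_0(m/e^2)]\,\sA_{m/e^2}\Diamond_{m/e}.
\end{equation}
For \eqref{H3}, project $\Phi^{[m]}$ to level $nq$, which gives $\sA_m\Phi$, and then project $\Psi^{[n]}$ to level $q$.

\head{Lemma 5.} \emph{If $\Phi\in\cA(q,k)$ and $(m,q)=1$, then $\|\sA_m\Phi^\circ\|\ll m^{-1/4}\|\Phi\|$. If the derivatives of $\Phi$ of order at most $2$ are $O(X^C)$, then also}
\begin{equation}\label{RS}
\sum_{m\le X,\ (m,q)=1}\|\sA_m\Phi^\circ\|^2\pc\|\Phi\|^2+X^{-2}.
\end{equation}

To see this, expand $\Phi^\circ$ spectrally. On a constituent with Hecke eigenvalues $\lambda(m)$, the operator $\sA_m$ is a scalar. By \eqref{coset} its modulus is at most $m^{-1/2}\sum_{e^2\mid m}|\lambda(m/e^2)|$. For Eisenstein series and holomorphic forms, $|\lambda(m)|\le\tau(m)$. For Maass forms of any nebentypus and spectral parameter $t$, we have $|\lambda(m)|\le\tau(m)m^{7/64}$ by \cite{KS}, and
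\[
\sum_{m\le N,\ (m,q)=1}|\lambda(m)|^2\ll N\bigl(qN(1+|t|)\bigr)^\vep
\]
by \cite[Proposition 19.6]{DFI}, \cite[\S2]{HM}. In \eqref{RS} we may omit the constituents whose Casimir eigenvalue exceeds a large power of $X$ in modulus. Indeed, their total norm is $O(X^{-2})$, and $\|\sA_m\|\le1$.

\head{Lemma 6} (OpenAI \cite[Theorem 1.1]{OA}). \emph{No Dirichlet $L$-function has a zero with $\operatorname{Re}s>\frac78$.}

\subsection*{3. Basic assertions}

For $1\le\Omega,U\le X$, let $\cL(\Omega,U)$ be the class of smooth functions $\Lambda(\alpha,\nu)$ with two properties. First, on the support $\Omega^{-1}\ll\alpha\ll1$, and $\nu$ lies in an interval of length $O(1/U)$ consisting of positive numbers $\asymp1$. Second, $(\alpha\partial_\alpha)^i\partial_\nu^j\Lambda\pc U^j$ for all fixed $i,j$. Put
\[
\lambda_{\Lambda,B}(u)=\sum_{r\ge1}\frac{c_r(u)}r\Lambda\Bigl(\frac r{\sqrt B},\frac uB\Bigr),\qquad
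\phi_\Lambda(g)=\sum_{(c,d)=1}F\bigl((c,d)g\bigr),
\]
where the function $F$ on $\mathbb R^2$ vanishes unless its first coordinate $\alpha$ is positive, and
\[
F(\alpha,\alpha z)=\frac1\alpha\int\Lambda(\alpha,\nu)\ee(\nu z)\,d\nu .
\]

\head{Lemma 7.} \emph{Let $\Lambda\in\cL(\Omega,U)$ and $\phi=\phi_\Lambda$. Then $\phi\in\cA(1,1)$, $\EE\phi=0$, and}

(i) \emph{$\lambda_{\Lambda,B}(u)=\sqrt B\,W_\phi(u,1/B)$ for all integers $u$;}

(ii) \emph{$U^{-1}\partial_0\phi$, $U^{-2}\partial_-\phi$ and $\partial_+\phi$ again have the form $\phi_{\Lambda'}$ with $\Lambda'\in\cL(\Omega,U)$;}

(iii) $\sup|\phi|\pc1+\Omega/U$;

(iv) \emph{$\langle\phi^{(s)},\phi\rangle\pc U^{-1}(1+|s|/U)^{-2}$ for real $s$;}

(v) \emph{if $U=1$, then $\|\phi^{(s)}\overline\phi\|\pc(1+|s|)^{1/2}+\Omega(1+|s|)^{-2}$.}

\pf By unfolding, $\EE\phi$ is a multiple of $\int F=\int\Lambda(\alpha,0)\,d\alpha=0$. Likewise
\[
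W_\phi(u,y)=y\sum_{r\ge1}c_r(u)\int F(r\sqrt y,r\sqrt y\,z)\ee(-uyz)\,dz,
\]
which gives (i). In the coordinates $(\alpha,z)$ we have $\partial_0=\alpha\partial_\alpha-2z\partial_z$, $\partial_-=z(\alpha\partial_\alpha-z\partial_z)$ and $\partial_+=\partial_z$. Up to constants, multiplication by $z$ differentiates $\Lambda$ in $\nu$, and $\partial_z$ multiplies $\Lambda$ by $\nu$. This gives (ii).

For every fixed $A$ we have $F\pc(\alpha U)^{-1}(1+|z|/U)^{-A}$. A symmetric convex set of area $S$ contains $O(1+S)$ primitive vectors of a unimodular lattice. So $O(1+2^iU\alpha_0^2)$ of these vectors have $\alpha\asymp\alpha_0$ and $|z|\le2^iU$. Dyadic summation gives (iii).

The function $\phi^{(s)}$ corresponds to $\Lambda(\alpha,\nu)\ee(\nu s)$. Unfold $\phi$, insert the constant term of $\phi^{(s)}$ and apply Parseval's formula in $z$. Up to an absolute factor, $\langle\phi^{(s)},\phi\rangle$ equals
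\[
\iint|\Lambda|^2\ee(\nu s)\frac{d\alpha\,d\nu}\alpha+\sum_{c\ne0}\frac{\varphi(|c|)}{|c|}\iiint\overline{\Lambda(\alpha,\nu)}\Lambda(\alpha',\nu)\,\ee\Bigl(\nu s-\frac{c\nu}{\alpha\alpha'}\Bigr)\frac{d\alpha\,d\alpha'd\nu}{\alpha\alpha'}.
\]
Substitute $\alpha=\nu/v$. Two integrations by parts in $v$ gain $c^{-2}$. If $|s|>U$, two more in $\nu$ gain $(U/s)^2$. This proves (iv).

For (v), write $\phi^{(s)}\overline\phi$ as a sum over pairs of primitive lattice vectors $\alpha(1,z)$ and $\alpha'(1,z')$. Equal vectors contribute $\pc\Omega^2(1+|s|)^{-4}$. Distinct vectors have a non-zero integer determinant, so
\[
(\alpha\alpha')^{-1}\le|z-z'|\le(1+|s|)(1+|z+s|)(1+|z'|).
\]
By the same count as before, they contribute $\pc1+|s|$. This bounds the supremum. Since $\EE|\phi^{(s)}\overline\phi|\le\|\phi\|^2\pc1$, we obtain (v). \hfill$\square$

\medskip
Put $\cS(\Phi)=\sum_{i+j\le2}U^{-i-2j}\|\partial_0^i\partial_-^j\Phi\|$.

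\head{Lemma 8.} \emph{For $\Phi\in\cA(q,k)$, $h\ne0$ and $y\ge X^{-C}$,}
\[
|W_\Phi(h,y)|^2\pc kqyU^3\Bigl(1+\frac{(h,q)^{1/2}}{qU^2\sqrt{y(1+|h|y)}}\Bigr)\cS(\Phi)^2 .
\]

\pf Use the coordinates $g=\nn(\xi)\dd(ye^{-2t})\left(\begin{smallmatrix}1&0\\v&1\end{smallmatrix}\right)$. The Haar measure $dg=y^{-1}e^{2t}d\xi\,dt\,dv$ does not depend on $y$. Also $\partial_v=\partial_-$ and $\partial_t=2v\partial_--\partial_0$. Apply the identity
\[
p(0)=\frac1\delta\int_0^\delta\bigl(p(z)-(\delta-z)p'(z)\bigr)dz
\]
in $t$ with $\delta=U^{-1}$ and in $v$ with $\delta=U^{-2}$. Then $W_\Phi(h,y)$ becomes a sum of $O(1)$ terms
\[
yU^3\int_{0\le\xi\le1}\Phi_1\overline Q\,dg,\qquad Q(g)=\ee(h\xi)p_1(t)p_2(v),\qquad\|\Phi_1\|\le\cS(\Phi).
\]
Here $\Phi_1\in\cA(q,k)$, and $Q=0$ outside the coordinate chart. The functions $p_1,p_2$ are real, are supported in $[0,U^{-1}]$ and $[0,U^{-2}]$, and have size and variation $O(1)$.

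Let $P(g)=\sum Q(g_0g)$, summed over $g_0\in\nn(\mathbb Z)\backslash\Gamma(q,k)$. The quotient by $\Gamma(q,k)$ has volume $\pc kq$. By Cauchy's inequality, the squared modulus of our term is $\pc y^2U^6kq\,\cS(\Phi)^2\int|P|^2dg$. Unfolding gives
\[
\int|P|^2dg=O\Bigl(\frac1{yU^3}\Bigr)+\sum_{c\ne0,\ q\mid c}I(c)\stsum_{\substack{d\bmod c\\d\equiv1\,(k)}}\ee\Bigl(\frac{h(d+\bar d)}c\Bigr),\qquad I(c)=\int Q(\mathbf w_cg)\overline{Q(g)}\,dg .
\]
Detect $d\equiv1\pmod k$ by additive characters. Lemma 1 then bounds the inner sum by $\tau(|c|)(h,c)^{1/2}|c|^{1/2}$.

The coordinates $\xi',t',v'$ of $\mathbf w_cg$ satisfy $\xi=e^{t'-t}/c$, $\xi'=-e^{t-t'}/c$ and $v'=v+cye^{-t-t'}$. Therefore
\[
I(c)=\frac1{|c|y}\iiint p_1(t)p_2(v)p_1(t')p_2(v')\,\ee\Bigl(-\frac{2h}c\cosh(t'-t)\Bigr)e^{t+t'}dt'\,dt\,dv .
\]
This vanishes unless $|c|\ll(yU^2)^{-1}$. The second derivative test in $t'$ gives
\[
I(c)\ll\frac{\min(U^{-1},|c/h|^{1/2})}{|c|yU^3}\ll\frac1{|c|yU^4\sqrt{1+|h|y}} .
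\]
It remains to use $\sum_{0<c\le c_0,\,q\mid c}(h,c)^{1/2}c^{-1/2}\pc(h,q)^{1/2}c_0^{1/2}/q$. \hfill$\square$

\medskip
We now fix the parameters
\[
T=\frac Xx,\qquad Z=\min\Bigl(X^{1/12},\frac Xa\Bigr),\qquad\Omega=X^{1/20}Z^{3/20},\qquad\cE=\cE(x,a)=\frac{\sqrt{xX}}\Omega .
\]
Thus $\cE=x^{1/2}\max(X^{7/16},X^{3/10}a^{3/20})$ and $\Omega\le X^{1/16}$. If $a\le x$ then $T\le2$. If $a>x$ then $Z<2$ and $\Omega\asymp X^{1/20}$. In Lemmas 9--13 we assume that
\[
1\le U\le\Omega/\sqrt T,\qquad\text{and put}\qquad H=x/U,\quad V=\Omega^2/U .
\]
The assumption is equivalent to $\cE\le H\le x$, and it implies $\Omega\le V\le X^{1/8}$. In Lemmas 9--11, $\Lambda\in\cL(\Omega,U)$ is arbitrary, $\lambda=\lambda_{\Lambda,x}$ and $\phi=\phi_\Lambda$. So
\begin{equation}\label{norms}
\lambda(u)\pc1,\qquad\sup|\phi|\pc\Omega/U,\qquad\|\phi\|^2\pc1/U .
\end{equation}
We also fix two smooth real functions $\psi$ and $\omega$. The first is supported in $[\frac12,2]$, and $\sum_{j\in\mathbb Z}\psi(t/2^j)=1$ for $t>0$. The second vanishes for $t\ge2$, and $\omega(t)+\omega(1/t)=1$ for $t>0$.

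\head{Lemma 9.} \emph{For $c\ge1$ we have}
$\displaystyle\sum_{u\equiv-a\,(c)}\lambda(u)\pc\Omega\Bigl(\sqrt c+\frac{(a,c)}c\sqrt x\Bigr)$.

\pf By Lemma 7(i), the sum equals
\[
\frac{\sqrt x}c\sum_{k\mid c}\ \stsum_{b\bmod k}\ee(ab/k)\,\phi\bigl(\nn(b/k)\dd(1/x)\bigr).
\]
Put $p(\xi)=\phi(\nn(\xi)\mathbf w_k\dd(1/x))$. Since $\nn(b/k)\in\SL(\mathbb Z)\nn(-\bar b/k)\mathbf w_k$, the inner sum is $\sum_j\hat p(j)S(a,-j;k)$. The derivative $p'$ is $-k^2/x$ times a value of $\partial_-\phi$. Hence $p\pc\Omega/U$ and $p'\pc J\Omega/U$, where $J=k^2U^2/x$. The term $j=0$ is $\pc(a,k)\Omega/U$. By Lemma 1, Cauchy's inequality and Parseval's formula, the other terms give
\[
\pc\sqrt k\,\frac\Omega U\Bigl(\sum_{j\ne0}\frac{(j,k)}{1+j^2/J^2}\Bigr)^{1/2}\pc\frac\Omega U\sqrt{kJ}=\frac{\Omega k^{3/2}}{\sqrt x}.
\]
Summing over $k\mid c$ proves the lemma. \hfill$\square$

\head{Lemma 10.} \emph{Let $N_1\ge N_2\ge1$, $DN_1N_2\asymp X$ and $1\le D\ll X^{1/3}V^{2/3}$. Then}
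\[
\sum_{d\asymp D}\Bigl|\sum_{n_1,n_2}\psi(n_1/N_1)\psi(n_2/N_2)\lambda(dn_1n_2-a)\Bigr|\pc\cE .
\]

\pf Put $B=N_1N_2$ and $\theta=\sqrt{N_1/N_2}$. Since $\mathbf 1_{n\mid v}=n^{-1}\sum_{r\mid n}c_r(v)$, we have
\[
\sum_{n_1n_2=v}\psi\Bigl(\frac{n_1}{N_1}\Bigr)\psi\Bigl(\frac{n_2}{N_2}\Bigr)=\lambda_{\Lambda_1,B}(v),\qquad
\Lambda_1(\alpha,\nu)=\sum_{j\ge1}\frac1j\psi(j\theta\alpha)\psi\Bigl(\frac\nu{j\theta\alpha}\Bigr).
\]
Let $\Omega'=\max(1,\sqrt D/\Omega)$. Split $\Lambda_1$ into $\Lambda_1\omega(\alpha\Omega')$ and $\Lambda'=\Lambda_1\omega(1/(\alpha\Omega'))\in\cL(\Omega',1)$.

\smallskip
$1^\circ$. \emph{The first part.} Here $r\le2\sqrt B/\Omega'$. Write $c_r(v)=\sum_{e\mid(r,v)}e\mu(r/e)$ and $u=dv-a$. We obtain sums over $u\equiv-a\pmod{de}$, with coefficients at most $e/r$ and moduli $de\ll\Omega\sqrt X$. Multiplication by $\Lambda_1(r/\sqrt B,(x\nu+a)/(dB))$ preserves the class $\cL(\Omega,U)$. By Lemma 9, the total is
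\[
\pc\Omega^{5/2}X^{3/4}=\cE\,\Omega^{7/2}T^{1/2}X^{-1/4}\ll\cE .
\]
Indeed, $\Omega^{7/2}T^{1/2}$ is $O(X^{7/32})$ if $a\le x$, and is at most $\Omega^{9/2}\ll X^{9/40}$ if $a>x$.

\smallskip
$2^\circ$. \emph{Regrouping.} Let $\phi'=\phi_{\Lambda'}$, $\delta_d=x/(dB)\asymp1/T$, and
\[
\Phi_d(g)=\phi(g)\,\overline{\phi'(\dd(d)g\,\dd(\delta_d))}\in\cA(d,1).
\]
By Lemma 7(i), the second part contributes at most $\Sigma=\sqrt{xB}\sum_d|W_{\Phi_d}(-a,1/x)|$.

Collecting the two factors $\phi$ and the two factors $\phi'$, we find $\langle\Phi_d^{(s)},\Phi_d\rangle=\langle\Psi,\Psi_d^{[d]}\rangle$. Here $\Psi=\phi^{(s)}\overline\phi$, and $\Psi_d$ is a right translate of $\phi'^{(s/\delta_d)}\overline{\phi'}$. By \eqref{H3} and self-adjointness,
\[
|\langle\Phi_d^{(s)},\Phi_d\rangle|\le|\EE\Psi|\,|\EE\Psi_d|+\|\sA_d\Psi^\circ\|\,\|\Psi_d\|.
\]
The function $\Psi$ does not depend on $d$. By \eqref{norms}, $\EE\Psi\pc1/U$ and $\|\Psi\|\pc\Omega/U$. Apply \eqref{RS} to $\Psi$ and Lemma 7(iv), (v) to $\phi'$, and note that $\Omega\Omega'\le\Omega+\sqrt D$. If $s=0$ or $a\le x$, we get
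\begin{equation}\label{mix}
\sum_{d\asymp D}|\langle\Phi_d^{(s)},\Phi_d\rangle|\pc\frac DU\Bigl(\frac1{(1+|s|)^2}+\frac{\Omega\sqrt{1+|s|}}{\sqrt D}\Bigr).
\end{equation}
The same bound holds for $U^{-i-2j}\partial_0^i\partial_-^j\Phi_d$. Indeed, by Lemma 7(ii) and $\delta_d\ll1$, this is a bounded linear combination of products of the same form, whose two factors come from weights independent of $d$.

\smallskip
$3^\circ$. \emph{Averaging along the horocycle.} If $a>x$, put $\Phi_d^*=\Phi_d$ and $y=1/x$. If $a\le x$, put $y=Z/x$ and
\[
\Phi_d^*=\cB_\kappa\Phi_d,\qquad\cB_\kappa\Phi(g)=\int\kappa(s)\Phi\bigl(g\nn(s)\dd(1/Z)\bigr)ds .
\]
Here $\kappa$ is smooth, is supported in $[-1,1]$, and satisfies $\int\kappa(s)\ee(-ays)\,ds=1$. Since $ay\le2$, we may take its derivatives to be $O(1)$. In both cases $W_{\Phi_d^*}(-a,y)=W_{\Phi_d}(-a,1/x)$. Conjugation and integration by parts give
\[
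\partial_0\cB_\kappa=\cB_\kappa\partial_0-2\cB_{(s\kappa)'},\qquad
\partial_-\cB_\kappa=Z^{-1}\cB_\kappa\partial_--\cB_{s\kappa}\partial_0+\cB_{(s^2\kappa)'} .
\]
Moreover $\|\cB_\kappa\Phi\|^2\ll Z^{-1}\int_{-2Z}^{2Z}|\langle\Phi^{(s)},\Phi\rangle|\,ds$. So in both cases \eqref{mix} yields
\[
\sum_{d\asymp D}\cS(\Phi_d^*)^2\pc\frac D{ZU}\Bigl(1+\frac{\Omega Z^{3/2}}{\sqrt D}\Bigr).
\]
We have $y\asymp Z/x$ and $1+ay\ge T$. Lemma 8 and Cauchy's inequality now give
\[
\Sigma^2\pc X\Bigl(D^2U^2+\frac{D\sqrt X}{T\sqrt Z}\Bigr)\Bigl(1+\frac{\Omega Z^{3/2}}{\sqrt D}\Bigr).
\]
The right side increases with $D$, so we may put $D=X^{1/3}V^{2/3}\ge X^{1/3}\Omega^{2/3}$. The last factor is then at most $2$, because $\Omega^{4/3}Z^3\le X^{1/3}$. Hence
\[
\Sigma^2/\cE^2\pc X^{-1/3}\Omega^{14/3}U^{2/3}T+X^{-1/6}\Omega^{10/3}Z^{-1/2}.
\]
The second term equals $1$. If $a\le x$, the first is $\ll X^{-1/3}\Omega^{16/3}\le1$. If $a>x$, it is at most $X^{-1/3}\Omega^{20/3}\ll1$. \hfill$\square$

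\head{Lemma 11.} \emph{Let $MN\asymp X$, $V\le N\ll X^{1/4}$ and $\alpha_m,\beta_n\pc1$. Then}
\[
\Sigma=\sum_{m\asymp M}\sum_{n\asymp N}\alpha_m\beta_n\lambda(mn-a)\pc\cE .
\]

\pf By Cauchy's inequality,
\[
|\Sigma|^2\pc M\sum_{n_1,n_2\asymp N}|I(n_1,n_2)|,\qquad I(n_1,n_2)=\sum_{m\in\mathbb Z}\lambda(mn_1-a)\overline{\lambda(mn_2-a)} .
\]
The terms $n_1=n_2$ give $\pc MH\ll XH/V=\cE^2$. For $n_1>n_2$ write
\[
k=(n_1,n_2),\qquad n_i=ke_it_i,\qquad n_1-n_2=k\ell,\qquad\ell=\ell_0\ell_1,
\]
where $e_1,e_2,\ell_0$ are composed of primes dividing $k$, and $(t_1t_2\ell_1,k)=1$. For given $k$ there are $\pc1$ choices of $e_1,e_2,\ell_0$. Also $(\ell_1,n_1n_2)=1$. If $I\ne0$, the support of $\lambda$ forces $\ell\ll N/(kTU)$.

\smallskip
$1^\circ$. \emph{Reduction to a Fourier coefficient.} The function
\[
\tilde\phi(g)=\frac1k\sum_{b\bmod k}\ee(ab/k)\phi(\nn(b/k)g)\in\cA(k^2,k)
\]
has mean zero. It retains exactly the Fourier coefficients of $\phi$ with $u\equiv-a\pmod k$. If $b/k$ has denominator $k'$, then $\nn(b/k)\in\SL(\mathbb Z)\dd(k'^2)\SL(\mathbb Z)$. So Lemma 5 and \eqref{norms} give
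\begin{equation}\label{tilde}
\|\tilde\phi\|^2\pc k^{-1/2}U^{-1},\qquad\EE|\tilde\phi|^4\pc k^{-1/2}\Omega^2U^{-3}.
\end{equation}
Put $\phi_i=\tilde\phi^{[e_i]}$, $y=k/(xN)$ and
\[
\Phi(g)=\phi_2^{[t_2]}\bigl(g\,\dd(N/n_2)\bigr)\,\overline{\phi_1^{[t_1]}\bigl(g\,\dd(N/n_1)\bigr)}\in\cA(n_1n_2,k).
\]
The solutions of $e_2t_2u_1-e_1t_1u_2=a\ell$ with $u_1\equiv u_2\equiv-a\pmod k$ are precisely $u_i=mn_i-a$, $m\in\mathbb Z$. Hence $I(n_1,n_2)=xW_\Phi(a\ell,y)$. Remove $\ell_1$ from the frequency by \eqref{H1}, and apply Lemma 8. This gives $|I|^2\pc k^2xNU^3\Delta_1\Delta_2$, where
\[
\Delta_1=1+\frac{(a,n_1n_2)^{1/2}\ell_0}{N^2U^2}\sqrt{\frac{xN}{k\ell}},\qquad\Delta_2=\sum_{\ell'\mid\ell_1}\cS(\sT_{\ell'}\Phi)^2 .
\]
Let $\sum^{(k)}$ denote summation over our pairs with a given $k$. We have
\[
(a,n_1n_2)^{1/2}\le(a,k)\bigl((a,n_1/k)+(a,n_2/k)\bigr),\qquad\sum_{\ell\le L}\ell_0\ell^{-1/2}\pc L^{1/2}.
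\]
Since $N\ll X^{1/4}$, it follows that
\begin{equation}\label{D1}
{\sum}^{(k)}\Delta_1\pc\frac{(a,k)\sqrt X}{k^2TU}.
\end{equation}

$2^\circ$. \emph{Regrouping.} Fix $k,e_1,e_2,\ell$ and $j\mid\ell_1$. Put $\Psi_i=(\Diamond_j\phi_i)^{[j^2]}\overline{\phi_i}$. These functions lie in $\cA(k^2e_1e_2j^2,k)$ and do not depend on $t_1,t_2$. Apply the first part of Lemma 5 to $\Diamond_j\phi_i$ and to $\Diamond_j|\phi_i|^2$. By \eqref{tilde},
\[
\EE\Psi_i\pc j^{-1/2}U^{-1},\qquad\|\Psi_i\|^2\pc U^{-2}\bigl(1+\Omega^2(jk)^{-1/2}\bigr).
\]
The operator $\Diamond_j$ respects products and commutes with dilation by $t_i$. So $\langle(\Diamond_j\Phi)^{[j^2]},\Phi\rangle$ is the inner product of a right translate of $\Psi_2^{[t_2]}$ with a right translate of $\Psi_1^{[t_1]}$. By \eqref{H3}, its modulus is at most
\[
|\EE\Psi_1|\,|\EE\Psi_2|+\|\sA_{t_1}\Psi_1^\circ\|\,\|\sA_{t_2}\Psi_2^\circ\| .
\]
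There are $O(N/k)$ pairs $t_1,t_2$, and each member of a pair determines the other. By Cauchy's inequality and \eqref{RS}, the sum over these pairs is
\[
\pc U^{-2}\Bigl(\frac N{jk}+1+\frac{\Omega^2}{\sqrt{jk}}\Bigr).
\]
By Lemma 7(ii), the same holds for the normalized derivatives of $\Phi$. Insert this in \eqref{H2}, use $j\ll N/k$, and sum over $e_1,e_2,\ell$. We obtain
\begin{equation}\label{D2}
{\sum}^{(k)}\Delta_2\pc\frac{N^2}{k^2TU^3}\Bigl(1+\frac{\Omega^2}{\sqrt N}\Bigr).
\end{equation}

By \eqref{D1}, \eqref{D2} and Cauchy's inequality, the terms $n_1\ne n_2$ contribute to $|\Sigma|^2$
\[
\pc\frac XN\sum_{k\ll N}\frac{(a,k)}k\cdot\frac{x^{1/2}N^{3/2}X^{1/4}}T\Bigl(1+\frac\Omega{N^{1/4}}\Bigr)\pc x^{3/2}X^{1/4}\bigl(N^{1/2}+\Omega N^{1/4}\bigr).
\]
This is $\ll xX^{7/8}\le\cE^2$. \hfill$\square$

\medskip
In the next two lemmas $R_0=\sqrt x/\Omega$. The weight $w$ is smooth, $w^{(j)}\pc H^{-j}$ for all fixed $j\ge0$, and $w$ is supported in an interval of length $O(H)$ consisting of positive numbers $\asymp x$.

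\head{Lemma 12.} \emph{Let $R\ge1$, $MN\asymp X$ and $\alpha_m,\beta_n\pc1$. Suppose that either $M,N\gg V$, or $M\ll V$ and $\beta_n=\psi(n/N)$. Then}
\[
\sum_{R<r\le2R_0}\frac1r\Bigl|\sum_{m\asymp M}\sum_{n\asymp N}\alpha_m\beta_nw(mn-a)c_r(mn-a)\Bigr|\pc\cE+\frac HR .
\]

\pf In the second case, open $c_r$ and apply Poisson summation in $n$. Since $H/(mr)\gg X^{3/8}$, the terms with $r\nmid m$ are negligible. The others give $\pc\sum_r\sum_{m\equiv0\,(r)}(a,r)H/(mr)\pc H/R$.

In the first case, use $c_r(n-a)=\varphi(r)^{-1}\sum_{\chi\bmod r}\mathfrak g(n,\chi)\overline{\mathfrak g(a,\chi)}$ and Lemma 3. Our sum is
\[
\pc\sum_{R<kl\le2R_0}\frac{(a,l)}{kl^2}\sum_{e\mid l}e\stsum_{\chi\bmod k}\Bigl|\sum_{e\mid mn}\alpha_m\beta_nw(mn-a)\chi(mn/e)\Bigr| .
\]
Fix $e_1=(m,e)$ and $e_2=e/e_1$. Then $e\mid mn$ means $e_2\mid n$. Write $w(v-a)=\int\tilde w(t)v^{it}dt$, where $\tilde w(t)\pc T_1^{-1}(1+|t|/T_1)^{-3}$ and $T_1=X/H$. The variables are now separated. By Lemma 2, the sum of the absolute values over $k\asymp K$ and $\chi$ is
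\[
\pc\frac1{T_1}\Bigl(\frac Xe\Bigr)^{1/2}\Bigl(K^2T_1+\frac M{e_1}\Bigr)^{1/2}\Bigl(K^2T_1+\frac N{e_2}\Bigr)^{1/2}\ll K^2\sqrt X+K\cE+\frac He .
\]
Here we used $M,N\ll X/V$ and $XH/V=\cE^2$. Since $K\sqrt X\ll\cE$ and $Kl\gg R$, each pair $K,l$ contributes $\pc(a,l)l^{-1}(\cE+H/R)$. Now sum over $l$ and dyadic $K$. \hfill$\square$

\medskip
Put $\eta(t)=2\sum_{j\ge1}\omega(jt)/j$. Then $\eta(t)=0$ for $t\ge2$, and $(t\partial_t)^i\eta\ll\ln(2+1/t)$. Partial summation and $\int\omega'(z)\ln z\,dz=0$ give
\begin{equation}\label{eta}
\eta(t)=2\gamma-2\ln t+O(t)\qquad(t>0).
\end{equation}
Define
\[
\tau(u;R)=\sum_{r\le R}\frac{c_r(u)}r\,\eta\Bigl(\frac r{\sqrt u}\Bigr).
\]
Since $\tau(u)=2\sum_{m\mid u}\omega(m/\sqrt u)$, we have $\tau(u;R)=\tau(u)$ for $R\ge2\sqrt u$. The preceding estimates combine to show that a much smaller $R$ suffices in our sum.

\head{Lemma 13.} \emph{Let $1\le R\le X^{1/8}$ and $b=b_1*\dots*b_J$, with $J$ fixed. Suppose that each $b_j$ is either identically $1$, or is $\pc1$ and supported in $[1,X^{1/4}]$. Then}
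\[
\sum_uw(u)\bigl(\tau(u)-\tau(u;R)\bigr)b(u+a)\pc\cE+\frac HR .
\]

\pf Take $\Lambda(\alpha,\nu)=w(x\nu)\eta(\alpha/\sqrt\nu)\omega(1/(\alpha\Omega))\in\cL(\Omega,U)$. Since $R_0\ge X^{3/8}\ge2R$, formula \eqref{eta} gives
\[
w(u)\bigl(\tau(u)-\tau(u;R)\bigr)=\lambda_{\Lambda,x}(u)+w(u)\sum_{r>R}\frac{c_r(u)}r\Bigl(\ln\frac u{r^2}+2\gamma\Bigr)\omega\Bigl(\frac r{R_0}\Bigr)+O\Bigl(\frac{X^\vep|w(u)|}\Omega\Bigr).
\]
The last term contributes $\pc H/\Omega\le\cE$. For the middle term we shall use Lemma 12, with the weights $w(u)$ and $w(u)\ln u$.

Split each $b_j(n)$ into the pieces $b_j(n)\psi(n/N_j)$, where $N_j=1,2,4,\dots$. Only $\prod N_j\asymp X$ matters. Call $N_j$ large if $N_j>CX^{1/4}$, with $C$ sufficiently big. There are at most three large $N_j$, and $b_j=1$ for each of them. Let $P$ be the product of the remaining $N_j$.

Suppose $P\ge V$. Then some subproduct lies in $[V,CX^{1/4}]$. Indeed, either a single factor does, or we multiply factors less than $V$ until the product lies in $[V,V^2]$. Lemma 11 and the first case of Lemma 12 apply.

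Suppose $P<V$ and only one $N_j$ is large. Lemma 9 gives $\pc\Omega(V^{3/2}+\sqrt x)\ll\cE$, and the second case of Lemma 12 applies.

Finally, suppose $P<V$ and two or three $N_j$ are large. The product of the two largest is $\gg(X/V)^{2/3}$. Lemma 10 and the first case of Lemma 12 apply. \hfill$\square$

\medskip
The last lemma treats the small moduli. It places no restriction on $a$.

\head{Lemma 14.} \emph{For $1\le R\le2\sqrt x$,}
\[
\sum_{u\le x}\tau(u;R)f(u+a)-M_a(x)\pc\frac xR+RX^\Theta .
\]
\emph{Moreover $M_a(x)\pc x$, and $\sum_{a\le x}E_a(x)^2\ll x^{1+2\Theta+\vep}$.}

\pf For a primitive character $\chi$ we have
\[
\sum_{n\ge1}f(en)\chi(n)n^{-s}=\sqrt{L(s,\chi)}\,G(s;e,\chi).
\]
For $\sigma\ge\frac12$, the Euler factors of $G$ are $O(1)$ at $p\mid e$, and are $1-\frac1{24}\chi^2(p)p^{-2s}+O(p^{-3\sigma})$ at the other primes. So $G$ is regular for $\sigma>\frac12$, and $G\ll_\vep\tau(e)^C$ for $\sigma\ge\frac12+\vep$. If $\chi=1$ and $s>\frac12$ is real, this bound is uniform, because the term in $p^{-2s}$ is negative. Since $G_r(s)=\sum_{e\mid r}\mu(r/e)e^{1-s}G(s;e,1)$, in both ranges
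\begin{equation}\label{Gr}
G_r(s)\ll\tau(r)^Cr^{|1-\sigma|},\qquad\text{and so}\qquad\rho_r(t)\ll r^\vep\bigl(1+\sqrt{r/t}\bigr).
\end{equation}
Hence $M_a(x)\pc x$, and the terms $r>R$ of $M_a(x)$ are $\pc x/R$ in total.

Let $\beta=\Theta+\vep<1$ and $F(s,b/r)=\sum_nf(n)\ee(bn/r)n^{-s}$, where $(b,r)=1$ and $r\le R$. By the definition of $\Theta$, the function $\sqrt{L(s,\chi)}$ is regular for $\sigma>\Theta$, apart from the cut $(\Theta,1]$ when $\chi=1$. We have $\ee(bn/r)=\varphi(r)^{-1}\sum_\chi\bar\chi(b)\mathfrak g(n,\chi)$. By Lemma 3, $F$ continues to the cut half-plane, and
\[
\stsum_{b\bmod r}|F(s,b/r)|^2\pc\sum_{\chi\bmod r}|L(s,\chi^*)|\qquad(\sigma\ge\beta).
\]
Let $\mathcal C$ be the segment from $\beta-iX^2$ to $\beta+iX^2$. By Lemma 2,
\begin{equation}\label{mean}
\int_{\mathcal C}\ \stsum_{b\bmod r}|F(s,b/r)|^2\frac{|ds|}{|s|}\pc r .
\end{equation}
Apply Perron's formula and move the contour to $\mathcal C$, using $L\ll(rX^2)^{1/2}$ on the horizontal sides. For $1\le z\le X$ this gives
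\[
\sum_{n\le z}f(n)\ee\Bigl(\frac{bn}r\Bigr)=\frac1{\varphi(r)}\Bigl(\int_0^z\rho_r(t)\,dt+\delta_r(z)\Bigr)+\frac1{2\pi i}\int_{\mathcal C}F\Bigl(s,\frac br\Bigr)\frac{z^s}s\,ds+O(1).
\]
Here $\delta_r(z)\pc\sqrt r\,X^\beta$ accounts for the range $\frac12<\sigma<\beta$ in $\rho_r$. It does not depend on $b$.

Multiply by $\ee(-ab/r)/r$, insert the weight $\eta(r/\sqrt{n-a})$ by partial summation, and sum over $b$ and $r\le R$. By \eqref{eta} and \eqref{Gr}, the terms with $\rho_r$ give $M_a(x)$ with an error $\pc x/R+\sqrt x$. The terms with $\delta_r$ and $O(1)$ give $\pc X^\beta$. What remains is
\[
\ll X^\beta\int\!\!\int_{\mathcal C}\Bigl|\sum_{r\le R}\frac{\theta_r(u)}r\stsum_{b\bmod r}\ee\Bigl(-\frac{ab}r\Bigr)F\Bigl(s,\frac br\Bigr)\Bigr|\frac{|ds|}{|s|}\,dm(u).
\]
Here $dm$ is $du/u$ on $[\frac14,x)$ plus a unit mass at $x$, and $\theta_r(u)\ll\ln x$ does not depend on $a$. By Cauchy's inequality and \eqref{mean}, this is $\pc RX^\beta$. The first assertion follows.

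For the last assertion take $R=2\sqrt x$, so that the sum on the left is $S_a(x)$. By Cauchy's inequality, the first part of Lemma 2 and \eqref{mean}, the sum of the squares of the last display over $a\le x$ is $\ll x^{1+2\beta+\vep}$. \hfill$\square$

\subsection*{4. Main theorem}

\emph{Proof of Theorem 1.} Since $S_a(x)$ and $M_a(x)$ are $\pc x$, we may assume that $\cE\le x$. Then $x\ge\cE\ge X^{7/8}$. Take $R=x^{1/2}X^{-7/16}$, so that $1\le R\le X^{1/16}$ and $x/R=RX^{7/8}\le\cE$. By Lemmas 6 and 14, it is enough to prove
\begin{equation}\label{goal}
\sum_{u\le x}\bigl(\tau(u)-\tau(u;R)\bigr)f(u+a)\pc\cE .
\end{equation}

We use an identity of Heath-Brown's type from \cite{DT}. Let $P(s)$ be the part $n\le X^{1/8}$ of the Dirichlet series of $\zeta(s)^{-1/2}$. Then $\zeta P^2-1$ has no terms with $n\le X^{1/8}$, and $\sqrt\zeta=\zeta P(\zeta P^2)^{-1/2}$ as formal Dirichlet series. So for $n\le X$, the number $f(n)$ is the $n$-th coefficient of
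\[
G_1\,\zeta P\sum_{j=0}^{7}\binom{-1/2}j(\zeta P^2-1)^j .
\]
The coefficients of $G_1$ are at most $\tau(n)$ in modulus and are supported on squarefull numbers. Those with $n>X^{1/8}$ contribute to \eqref{goal}
\[
\pc\sum_{\substack{X^{1/8}<n\le X\\n\text{ squarefull}}}\Bigl(\frac xn+1\Bigr)\ll xX^{-1/16}+X^{1/2}\ll\cE .
\]
After discarding them, we are left with $O(1)$ convolutions. Each factor is either identically $1$, or is $\pc1$ and supported in $[1,X^{1/8}]$.

Now split the range $0<u<x$ by the weights $w(u)=\psi(u/x')\psi((x-u)/H')$, where $x',H'\le2x$ are powers of $2$. Put $H=\min(x',H')$. The weights with $H<2\cE$ involve $O(\cE)$ values of $u$ in all, and contribute $\pc\cE$. For the others, $\cE(x',a)\le2\cE\le H\le x'$ and $x'+a\ge X^{1/2}$. So Lemma 13 applies with $x'$ in place of $x$, and gives $\pc\cE+x/R\ll\cE$. There are $\pc1$ such weights, and \eqref{goal} follows. \hfill$\square$

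\medskip
\emph{Proof of the Corollary.} By Theorem 1, it suffices to evaluate $M_a(x)$. Put
\[
\mathcal D(s,z)=\sum_{r\ge1}\frac{c_r(a)G_r(s)}{r^{1+z}\varphi(r)},\qquad A(\sigma)=\mathcal D(\sigma,0),\qquad B(\sigma)=2\gamma A(\sigma)+2\partial_z\mathcal D(\sigma,0).
\]
Then
\[
M_a(x)=\frac1\pi\int_{1/2}^1|\zeta(\sigma)|^{1/2}\int_0^x\bigl(A(\sigma)\ln t+B(\sigma)\bigr)(t+a)^{\sigma-1}dt\,d\sigma .
\]
Let $\theta=|1-\sigma|+|z|\le\frac35$. In the ranges of \eqref{Gr} we have $\mathcal D(s,z)\ll\exp(C\sum_{p\mid a}p^{\theta-1})$. Since $a$ has $O(\ln x)$ prime factors, this is at most $\exp(C(\ln x)^{3/5})$. So the range $1-\sigma>1/\ln\ln x$ is negligible.

In the remaining range, the same bound and Cauchy's formula give $A,A',B\ll(\ln\ln x)^C$. There we also have $|\zeta(\sigma)|^{1/2}=(1-\sigma)^{-1/2}(1+O(1-\sigma))$. Since $t/x\le(t+a)/X\le1$,
\[
\int_0^x(t+a)^{\sigma-1}\ln t\,dt=xX^{\sigma-1}\bigl(\ln x+O(1+(1-\sigma)\ln x)\bigr),
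\]
and the same integral without $\ln t$ is $O(xX^{\sigma-1})$. Integration over $\sigma$ gives
\[
M_a(x)=\frac{A(1)}{\sqrt\pi}\,\frac{x\ln x}{\sqrt{\ln X}}+O\Bigl(\frac{x(\ln\ln x)^C}{\sqrt{\ln x}}\Bigr).
\]
The number $A(1)$ depends only on $a$. Comparison with \eqref{kor} for fixed $a$ shows that $A(1)=\sqrt\pi\,K(a)$. \hfill$\square$

\subsection*{5. Calculation of the mean square exponent}

\emph{Proof of Theorem 2.} The upper bound is contained in Lemma 14. Suppose the lower bound fails. Then for some $\frac13<\vartheta<\Theta$,
\begin{equation}\label{hyp}
\sum_{a\le x}E_a(x)^2\ll x^{1+2\vartheta}\qquad(x\ge1).
\end{equation}
If $\Theta>\frac12$, choose a primitive character $\chi$ modulo $k$ and a zero $\varrho$ of $L(s,\chi)$, of odd order, with $\operatorname{Re}\varrho>\max(\vartheta,\frac12)$. If $\Theta=\frac12$, take $k=1$ and the simple zero $\varrho=\frac12+14.13\ldots i$ of $\zeta(s)$. Put
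\[
F(s)=\sum_nf(n)\chi(n)n^{-s}=\sqrt{L(s,\chi)}\,G(s;1,\chi).
\]
The function $G$ is regular near the ray $\varrho+[0,\infty)$. In the second case this holds because $G$ is $\zeta(2s)^{-1/24}$ times a function regular for $\sigma>\frac13$. So $F^2$ is regular near this ray and has a zero of odd order at $\varrho$.

Take smooth $w_1,w_2\ge0$, compactly supported in $(1,2)$ and $(0,1)$ respectively. Define $W_1,W_2$ by
\[
\mathcal W(n,x)=\int\Bigl(\ln\frac{xv}{k^2}+2\gamma\Bigr)w_1(v)w_2\Bigl(\frac nx-v\Bigr)dv=W_1\Bigl(\frac nx\Bigr)\ln x+W_2\Bigl(\frac nx\Bigr),
\]
and put $\widetilde W_i(s)=\int W_i(v)v^{s-1}dv$. Taking the supports narrow, we ensure $\widetilde W_1(\varrho)\ne0$. We evaluate in two ways the sum
\[
J(x)=\sum_a\chi(a)w_2(a/x)\sum_uw_1(u/x)\tau(u)f(u+a).
\]

First put $n=u+a$ and expand $\chi(n-u)$ in the exponentials $\ee(b(n-u)/k)$, $(b,k)=1$. Estermann's function $\sum_u\tau(u)\ee(-bu/k)u^{-s}$ grows polynomially in vertical strips. Its only pole is at $s=1$, with principal part $k^{-1}((s-1)^{-2}+2(\gamma-\ln k)(s-1)^{-1})$; this is the Mellin form of Voronoi's formula \cite[Chapter 4]{IK}. Hence
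\[
J(x)=\frac xk\sum_nf(n)\chi(n)\mathcal W(n,x)+O(1).
\]

Next write the inner sum in $J(x)$ as $\int w_1(t/x)\,dM_a(t)-x^{-1}\int w_1'(t/x)E_a(t)\,dt$. By \eqref{hyp}, the second integral contributes $O(x^{1+\vartheta})$. Unless $k=r=1$, the formula $c_r(a)=\sum_{e\mid(r,a)}e\mu(r/e)$ gives
\[
\sum_{a\le z}\chi(a)c_r(a)\ll_k\tau(r)\min(r,x)\qquad(z\le x).
\]
By \eqref{Gr}, $\rho_r$ has size and variation $\ll r^\vep(1+\sqrt{r/x})$ on $[x,3x]$. So, by partial summation, all these $r$ contribute $O(x^{1+\vep})$. If $k=r=1$, we replace the sum over $a$ by an integral, with the same error. Comparing the two evaluations, we obtain
\[
\sum_nf(n)\chi(n)\mathcal W(n,x)=\mathbf 1_{k=1}\int\rho_1(t)\mathcal W(t,x)\,dt+O(x^\vartheta)\qquad(x\ge1).
\]

The left side vanishes for $x<\frac13$. Multiplying it by $x^{-s-1}$ and integrating over $x>0$, we get for $\sigma>1$
\[
\Xi=F\widetilde W_2-(F\widetilde W_1)'=FQ,\qquad Q=\widetilde W_2-\widetilde W_1'-\widetilde W_1\frac{(F^2)'}{2F^2}.
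\]
The integral containing $\rho_1$ is a superposition of the functions $x^\sigma$ and $x^\sigma\ln x$ with $\frac12\le\sigma\le1$. Therefore $\Xi$ is regular for $\operatorname{Re}s>\vartheta$, except on $[\frac12,1]$ when $k=1$. In that case $\varrho$ is not real. So the identity $\Xi^2=F^2Q^2$ continues along our ray to a neighbourhood of $\varrho$. There $Q$ is meromorphic and has a pole, so it is not identically zero. The right side then has odd order at $\varrho$, while the left side has even order. This contradiction proves Theorem 2. \hfill$\square$

\end{document}
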